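# A short proof of $C^{1,\alpha}$ regularity for fully nonlinear elliptic equations with quadratic gradient growth and unbounded coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of Nornberg's interior and global $C^{1,\alpha}$ estimates for $L^p$-viscosity solutions. Earlier proofs combine compactness arguments with the Hölder and stability theory for equations with unbounded drift and quadratic gradient terms. Our proof uses none of these. It rests on one approximation lemma that tolerates an additive error of any size, and which therefore proves its own continuity hypothesis. Interior and boundary points are treated together.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded domain, let $p>n$, and let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. Let $F(x,s,q,X)$ be measurable in $x$, with $F(x,0,0,0)=0$. Assume that for $x\in\Omega$
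$$
\mathcal M^-(X-Y)-E\le F(x,s,q,X)-F(x,s',q',Y)\le \mathcal M^+(X-Y)+E, \tag{1}
$$
where
$$
E=b(x)|q-q'|+\mu|q-q'|(|q|+|q'|)+d(x)\,\omega(|s-s'|).
$$
Here $0\le b,d\in L^p(\Omega)$, $\mu\ge0$ is a constant, and $\omega$ is a nondecreasing modulus of continuity.

A continuous function $u$ is an *$L^p$-viscosity subsolution* of $F=f$ if the following holds. Whenever $\phi\in W^{2,p}_{\rm loc}$ and $\varepsilon>0$ satisfy $F(x,u,D\phi,D^2\phi)-f\le-\varepsilon$ a.e. in an open set, $u-\phi$ has no local maximum in that set. Supersolutions are defined symmetrically, and a solution is both.

Put $G(x,X)=F(x,0,0,X)$ and $\beta_F(x,x_0)=\sup_{X\ne0}|G(x,X)-G(x_0,X)|/\|X\|$, where $\|X\|$ is the operator norm. The small oscillation hypothesis is
$$
\|\beta_F(\cdot,x_0)\|_{L^p(\Omega\cap B_r(x_0))}\le\theta\, r^{n/p}. \tag{2}
$$
Let $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)\in(0,1)$ be the exponent for equations depending only on the Hessian; see (T1) below.

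**Theorem.** *Let $0<\alpha<\bar\alpha$ with $\alpha\le1-n/p$. There is $\theta=\theta(n,p,\lambda,\Lambda,\alpha)>0$ with the following property. Assume (1), let $f\in L^p(\Omega)$ and $r_0>0$, and let $u$ be a bounded $L^p$-viscosity solution of $F(x,u,Du,D^2u)=f$ in $\Omega$. Put*
$$
W=\|u\|_\infty+\|f\|_p+\|d\|_p\,\omega(\|u\|_\infty).
$$

*(i) Suppose (2) holds for all $x_0\in\Omega$ and $r\le\min\{r_0,\operatorname{dist}(x_0,\partial\Omega)\}$. Then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$, and for every $\Omega'\Subset\Omega$,*
$$
\|u\|_{C^{1,\alpha}(\overline{\Omega'})}\le Ce^{C\mu W}\,W. \tag{3}
$$

*(ii) Suppose $\partial\Omega\in C^{1,\alpha}$, $u\in C(\overline\Omega)$, $u|_{\partial\Omega}\in C^{1,\alpha}(\partial\Omega)$, and (2) holds for all $x_0\in\Omega$ and $r\le r_0$. Add $\|u\|_{C^{1,\alpha}(\partial\Omega)}$ to $W$. Then $u\in C^{1,\alpha}(\overline\Omega)$, and (3) holds with $\Omega'=\Omega$.*

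*The constant $C$ depends only on $n,p,\lambda,\Lambda,\alpha,r_0,\|b\|_p,\operatorname{diam}\Omega$, and on $\operatorname{dist}(\Omega',\partial\Omega)$ in (i) or the $C^{1,\alpha}$ charts of $\partial\Omega$ in (ii).*

This contains Nornberg's theorem [12, Theorem 1.1]. That theorem assumes $d\in L^\infty$ and $\omega(r)\le\omega(1)r$, so the last term in the definition of $W$ is at most $|\Omega|^{1/p}\omega(1)\|d\|_\infty\|u\|_\infty$. Its global part has a $C^{1,1}$ boundary and $C^{1,\tau}$ data, so we take $\alpha<\tau$. Finally, $Ce^{C\mu W}$ is controlled by an upper bound for $W$ and is independent of $W$ when $\mu=0$. This is the dependence asserted in [12].

### Earlier proofs

The theorem is due to Caffarelli [1] for $F(x,D^2u)=f$ in the interior. For linear gradient growth with bounded coefficients it is due to Świech [17] in the interior and Winter [19] up to the boundary.

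Nornberg [12] proved the general case. Her proof imports three results on equations with unbounded drift and quadratic gradient terms, due to Sirakov [16] and Koike and Świech [8]:

- the ABP maximum principle;
- interior and global Hölder estimates;
- a stability theorem for $L^p$-viscosity solutions.

It then flattens the boundary, proves two approximation lemmas by compactness, and runs two iterations. Each iteration carries an auxiliary Hölder bound.

Da Silva and Nornberg [6] treated more general gradient terms. The simplest earlier proof I know is that of Lian, Wang and Zhang [9], which is part of a general pointwise theory for $L^n$-viscosity solutions. It avoids flattening and auxiliary Dirichlet problems. It still relies on Hölder and stability theorems for the full equation, and it has separate interior and boundary compactness arguments and iterations.

### What is new

The contribution is the proof. I do not claim the range of exponents or the weaker assumption on $\partial\Omega$ as new; compare [6, 9, 10]. The proof is simpler in three respects.

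1. **It quotes no result on equations with gradient terms or variable coefficients.** Its PDE inputs are the three classical facts (T1)–(T3) below. Krylov–Safonov theory enters only through those facts.
2. **It takes no limits of solutions, operators or domains.** No stability theorem is needed, and the constants are effective. The resulting exponential dependence in (3) is optimal in form (Section 6).
3. **It has one approximation lemma and one iteration.** They cover the interior and the boundary together, with no flattening.

The idea is as follows. To compare a solution $w$ with a solution of the frozen equation, one normally needs a modulus of continuity for $w$. Lemma 1 assumes only that $w$ lies within distance $m$ of a Hölder function. We call $m$ the *slack*. It may be arbitrarily large, and it reappears in the conclusion with coefficient exactly $1$.

Every bounded function satisfies this hypothesis for some $m$. Lemma 2 applies Lemma 1 at a nearly extremal pair of points. It shows that each doubling of the Hölder constant lowers the necessary slack by a fixed amount, until only the slack due to the boundary data remains. This also handles large $\mu\|u\|_\infty$, without an exponential substitution. To my knowledge this use of slack is new.

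The other ideas are borrowed:

- The iteration is Caffarelli's [1], and the $W^{2,p}$ corrector comes from [3].
- Extremal pairs of points are used by Ishii and Lions [7], and rescaling at such a pair by Simon [15].
- Silvestre and Sirakov [14] prove a quantitative approximation lemma for continuous coefficients.
- Savin [13] exploits the fact that only test functions with bounded derivatives matter.
- Lian and Zhang [10] treat a curved boundary as a perturbation of a flat one.
- Wang [18] and Nornberg [12] use a Hölder bound to make the quadratic term small.

## 2. Tools and notation

Call $G_0(X)$ *elliptic* if $G_0(0)=0$ and $\mathcal M^-(X-Y)\le G_0(X)-G_0(Y)\le\mathcal M^+(X-Y)$. In Sections 2–4, the constants $C,c$ are *universal*: they depend only on $n,p,\lambda,\Lambda$.

**(T1) The model equation.** *Let $G_0$ be elliptic, let $H\ni0$ be an open half-space, and put $\Sigma=B_1\cap H$. Let $\psi\in C(\partial\Sigma)$ vanish on $B_1\cap\partial H$, which may be empty. Then the problem $G_0(D^2h)=0$ in $\Sigma$, $h=\psi$ on $\partial\Sigma$, has a viscosity solution $h\in C(\overline\Sigma)$. It satisfies*
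$$
\operatorname{osc}h\le\operatorname{osc}\psi,\qquad \|Dh\|_{C^{\bar\alpha}(\overline H\cap B_{1/2})}\le C\operatorname{osc}\psi .
$$
Existence follows from Perron's method [4, 5], and the first bound is the maximum principle. The second combines the estimates on balls [2, Corollary 5.7] and half-balls [11, Proposition 2.2].

**(T2) Correctors** ([3, Lemma 3.1] on $B_2$, with the Sobolev embedding). *For every $\Theta\in L^p(B_1)$ there is $\xi\in W^{2,p}(B_1)$ with $\mathcal M^+(D^2\xi)\le-\Theta$ a.e. and $\|\xi\|_{C^1(\overline B_1)}\le C\|\Theta\|_p$.*

**(T3) The theorem on sums** [4, Theorem 3.2]. *Let $v_1,v_2$ be continuous in an open set $U$. Suppose $v_1(x)-v_2(y)-\frac N2|x-y|^2$ has a local maximum at $(x,y)\in U\times U$, and put $q=N(x-y)$. Then there are matrices $X\le Y$ with $\|X\|\le3N$ such that $(q,X)\in\bar J^{2,+}v_1(x)$ and $(q,Y)\in\bar J^{2,-}v_2(y)$.*

### The class of functions

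By (1), the solution $u$ satisfies
$$
|G(x,D^2u)|\le g+b|Du|+\mu|Du|^2, \tag{4}
$$
with $g=|f|+d\,\omega(\|u\|_\infty)$ and each $G(x,\cdot)$ elliptic. Here (4) means that $u$ is an $L^p$-viscosity subsolution of $G+g+b|Du|+\mu|Du|^2=0$ and a supersolution of $G-g-b|Du|-\mu|Du|^2=0$. We use the equation only through (4).

An affine function $\pi$ with $|D\pi|=1$ is said to *$\delta$-fit* an open set $U$ in a ball $B$ of radius $r$ if
$$
B\cap\{\pi>\delta r\}\subset B\cap U\subset\{\pi>-\delta r\}.
$$
If $B\subset U$, such a $\pi$ always exists.

**Definition.** Let $U\subset B_1$ be open, with $0\in U$. A function $w\in C(\overline U)$ is a *$\delta$-solution on $U$* if it satisfies an inequality of the form (4) in $U$ with $\|g\|_p,\|b\|_p,\mu\le\delta$, and if for every ball $B=B_r(z)\subset B_1$ with $z\in U$:

- **(a)** there are an elliptic $G_0$ and a function $\beta$ with $\|\beta\|_{L^p(U\cap B)}\le\delta r^{n/p}$ such that $|G(x,X)-G_0(X)|\le\beta(x)(1+\|X\|)$ for all $x\in U\cap B$ and all $X$;
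- **(b)** some $\pi$ $\delta$-fits $U$ in $B$.

If $w$ is a $\delta$-solution, so is $-w$, with the operator $-G(x,-X)$.

### Scaling

Suppose $v$ satisfies (4). Let $\ell$ be affine with gradient $q$, and let $r\le1$ and $A\ge r^2$. Then $(v-\ell)(z+ry)/A$ satisfies (4) on the corresponding subset of $B_1$, with
$$
\tilde G=\frac{r^2}{A}G\Big(\cdot,\frac A{r^2}X\Big),\qquad \tilde g=\frac{r^2}A\big(g+|q|b+2\mu|q|^2\big),\qquad \tilde b=rb,\qquad\tilde\mu=2\mu A.
$$
The right sides are evaluated at $z+ry$. Since $\alpha\le 1-n/p$,
$$
\|\tilde g\|_p\le\frac{r^{1+\alpha}}A\big(\|g\|_p+|q|\,\|b\|_p\big)+C\mu|q|^2\frac{r^2}A,\qquad \|\tilde b\|_p\le r^\alpha\|b\|_p. \tag{5}
$$
Conditions (a) and (b) carry over with the same $\delta$. Taking $\ell=0$ gives the following special case.

**(S)** *Let $w$ be a $\delta$-solution on $U$, and let $z\in U$ and $B_r(z)\subset B_1$. If $r\le A\le A_*$ and $A_*\ge1$, then $w(z+r\,\cdot)/A$ is a $2A_*\delta$-solution.*

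### Hölder continuity with slack

Let $\chi$ be the indicator function of $U$. Put $\hat w=w$ in $U$ and $\hat w=0$ in $B_1\setminus U$. For $m\ge0$, say that $w$ is *$(L,m)$-Hölder* in a ball $B\subset B_1$ if
$$
|\hat w(x)-\hat w(y)|\le m\big(\chi(x)+\chi(y)\big)+L|x-y|^{1/2}\qquad\text{for all }x,y\in B.
$$
The pairs with one point outside $U$ encode the boundary condition.

## 3. Approximation with slack

**Lemma 1.** *There is a universal $K\ge1$, and for each $\rho\in(0,\frac14]$ a number $\delta_1(\rho)>0$ depending only on $\rho,n,p,\lambda,\Lambda$, such that the following holds. Let $w$ be a $\delta$-solution on $U$ with $0<\delta\le\delta_1(\rho)$, and let $\pi$ $\delta$-fit $U$ in $B_1$. Suppose $w$ is $(1,m)$-Hölder in $B_1$ for some $m\ge0$. Then there is an affine $\ell$ with*
$$
|D\ell|\le K,\qquad |w-\ell|\le m+K\rho^{1+\bar\alpha}\quad\text{in }U\cap B_\rho . \tag{6}
$$
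*If $B_\rho\not\subset U$, then $\ell$ is a constant multiple of $\pi$. Moreover,*
$$
|w(0)-\hat w(y)|\le m(1+\chi(y))+3K\rho\qquad\text{for all }y\in B_\rho. \tag{7}
$$

**Proof.** Put $\eta=\rho^2$, $N=\eta^{-8}$ and $\delta_1(\rho)=c\,\eta N^{-2}$, where $c\le1$ is fixed in Step 2. Take $G_0$ and $\beta$ from (a) for the ball $B_1$. Let $H=\{\pi>-\delta\}$ and $\Sigma=B_1\cap H$, so that $U\subset\Sigma$.

*Step 1: the comparison function.* Define, by McShane's formula,
$$
\psi(x)=\inf_{y\in B_1}\big\{\hat w(y)+m\chi(y)+|x-y|^{1/2}\big\}.
$$
Then $|\psi(x)-\psi(y)|\le|x-y|^{1/2}$, and the hypothesis gives $\hat w-m\chi\le\psi\le\hat w+m\chi$ in $B_1$. Hence $|w-\psi|\le m$ on $\overline U$, and $\psi=0$ on $B_1\setminus U$. Let $h$ be the solution in (T1) with boundary values $\psi$. Then $\operatorname{osc}h\le\sqrt2$. We claim that
$$
|h-\psi|\le C\operatorname{dist}(\cdot,\partial\Sigma)^{1/4}\quad\text{on }\overline\Sigma. \tag{8}
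$$

Let $z\in\partial\Sigma$. Since $\Sigma$ is convex, there is a unit vector $\nu$ such that $e(x)=\nu\cdot(x-z)$ lies in $[0,2]$ on $\overline\Sigma$. The function
$$
V=|x-z|^2+\frac{2n\Lambda}\lambda\,e(2-e)
$$
satisfies $\mathcal M^+(D^2V)<0$ and $|x-z|^2\le V\le C|x-z|$ on $\overline\Sigma$. For every $\varepsilon>0$ we have, on $\partial\Sigma$,
$$
|h-\psi(z)|\le|x-z|^{1/2}\le\varepsilon+\varepsilon^{-3}V .
$$
Since $\mathcal M^+(D^2V)<0$, the functions $\pm h-\varepsilon^{-3}V$ have no interior maximum. So $|h-\psi(z)|\le\varepsilon+\varepsilon^{-3}V$ throughout $\Sigma$. Given $x\in\Sigma$, take $z$ nearest to $x$ and $\varepsilon=|x-z|^{1/4}$. This proves (8).

*Step 2: one corrector absorbs all the error terms.* Let
$$
\Theta=g+4N(b+\beta)+16N^2\mu\quad\text{in }U,
$$
and let $\Theta=0$ elsewhere. Take $\xi$ from (T2). Then $\|\xi\|_{C^1}\le CN^2\delta\le\eta$ if $c$ is small. We claim that
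$$
x\in U,\quad(q,X)\in\bar J^{2,+}(w-\xi)(x),\quad |q|,\|X\|\le3N\quad\Longrightarrow\quad G_0(X)\ge0. \tag{9}
$$

Suppose not. By the definition of $\bar J^{2,+}$ and the continuity of $G_0$, there are a quadratic polynomial $P$ and a local maximum point $x'\in U$ of $w-\xi-P$ such that
$$
|DP(x')|<4N-1,\qquad\|D^2P\|<4N-1,\qquad G_0(D^2P)<0.
$$
The test function $\phi=P+\xi\in W^{2,p}$ has $|D\phi|\le4N$ near $x'$. Therefore, a.e. near $x'$,
$$
G(\cdot,D^2\phi)+g+b|D\phi|+\mu|D\phi|^2\le G_0(D^2P)+\mathcal M^+(D^2\xi)+\Theta\le G_0(D^2P)<0.
$$
This contradicts (4), and so proves (9).

*Step 3: comparison.* Let $(x,y)$ maximize
$$
\Phi(x,y)=w(x)-\xi(x)-h(y)+\eta|y|^2-\tfrac N2|x-y|^2
$$
over $\overline U\times\overline U$. From $\Phi(x,y)\ge\Phi(x,x)$ we get $\frac N2|x-y|^2\le\operatorname{osc}h+\eta\le2$. Thus $|x-y|\le2\eta^4$, whatever the size of $w$.

Suppose both points lie in $U$. Apply (T3) to $w-\xi$ and $h-\eta|\cdot|^2$. By (9) and the equation for $h$,
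$$
0\le G_0(X)\le G_0(Y)<G_0(Y+2\eta I)\le0,
$$
which is impossible. So $x$ or $y$ lies on $\partial U$.

A point of $\partial U$ either lies on $\partial B_1$ or satisfies $|\pi|\le\delta$. In both cases it is within $2\delta$ of $\partial\Sigma$. Hence $\operatorname{dist}(y,\partial\Sigma)\le4\eta^4$, and (8) gives
$$
w(x)-h(y)\le m+|\psi(x)-\psi(y)|+|\psi(y)-h(y)|\le m+C\eta .
$$
For every $z\in U$ it follows that
$$
w(z)-h(z)\le\Phi(z,z)+\eta\le\Phi(x,y)+\eta\le m+C\eta.
$$
Repeating Steps 2 and 3 for $-w$, $-h$ and $-\psi$, we obtain $|w-h|\le m+C\eta$ in $U$.

*Step 4: the affine function.* If $B_\rho\subset U$, let $\ell$ be the first-order Taylor polynomial of $h$ at $0$.

Otherwise $B_\rho$ meets $\partial U$, so there is $y_0\in\partial H$ with $|y_0|<\rho+2\delta\le2\rho$. Since $h=0$ on $B_1\cap\partial H$, its Taylor polynomial at $y_0$ is $\gamma(\pi+\delta)$ with $|\gamma|\le C$. In this case put $\ell=\gamma\pi$.

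In both cases (T1) gives $|D\ell|\le C$ and $|h-\ell|\le C\rho^{1+\bar\alpha}+C\delta$ in $H\cap B_\rho$. Since $\delta\le\eta\le\rho^{1+\bar\alpha}$, this proves (6).

For $y\in U\cap B_\rho$, inequality (7) follows at once from (6). If $y\in B_\rho\setminus U$, then $\ell=\gamma\pi$ with $|\gamma|\le K$, and $-\delta<\pi(0)\le\pi(y)+\rho\le2\rho$. So $|\ell(0)|\le2K\rho$, and (7) follows again. ∎

## 4. Removing the slack

**Lemma 2.** *There are universal $\delta_2>0$ and $L_0\ge1$ such that the following holds for all $M,m\ge0$. Let $w$ be a $\delta_2$-solution on $U$, with $|w|\le M$ in $U$ and $|w|\le m$ on $B_1\cap\partial U$. Then $w$ is $(2^{M+2}L_0,\,m)$-Hölder in $B_{1/2}$.*

Note that $\delta_2$ does not depend on $M$.

**Proof.** Put $\rho=(12K)^{-2}$, $L_0=8\rho^{-1/2}$ and $\delta_2=\delta_1(\rho)/(2L_0)$. For $x\in U$, $y\in B_1$ and $L>0$, define
$$
\sigma(x,y)=\Big(\frac{|x-y|}{1-|x|}\Big)^{1/2},\qquad Q_L(x,y)=\frac{|w(x)-\hat w(y)|-L\sigma(x,y)}{1+\chi(y)},\qquad t(L)=\sup Q_L .
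$$
Thus $t(L)$ is the least slack that works with the weighted Hölder constant $L$. Clearly $0\le t(L)\le M$.

*Step 1: close pairs are not extremal.* We show that
$$
L\ge L_0,\quad 0<L\sigma(x,y)\le4\quad\Longrightarrow\quad Q_L(x,y)\le t(L)-\tfrac14L\sigma(x,y). \tag{10}
$$
Write $\sigma=\sigma(x,y)$ and $t=t(L)$, and put
$$
r=\frac{2|x-y|}\rho,\qquad A=L\Big(\frac{2r}{1-|x|}\Big)^{1/2}=2\rho^{-1/2}L\sigma .
$$
Then $r/(1-|x|)=2\sigma^2/\rho\le\frac12$ and $r\le A\le L_0$.

Every $x'\in B_r(x)$ satisfies $1-|x'|\ge\frac12(1-|x|)$. By the definition of $t$, the function $w(x+r\,\cdot)/A$ is therefore $(1,t/A)$-Hölder in $B_1$. By (S) it is a $\delta_1(\rho)$-solution. Apply (7) at the point $(y-x)/r\in B_\rho$ and multiply by $A$:
$$
|w(x)-\hat w(y)|\le t(1+\chi(y))+3K\rho A=t(1+\chi(y))+\tfrac12L\sigma .
$$
This gives (10).

*Step 2: doubling $L$ saves one unit of slack.* We show that
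$$
L\ge L_0,\quad t(L)>m\quad\Longrightarrow\quad t(L/2)\ge t(L)+1. \tag{11}
$$
Let $\omega_w$ be the modulus of continuity of $w$ on $\overline U$. Then $Q_L(x,y)\le m+\omega_w(|x-y|)$. This is clear for $y\in U$. For $y\notin U$ it holds because the segment $[x,y]$ meets $B_1\cap\partial U$.

Take pairs with $Q_L(x_j,y_j)\to t(L)>m$. For large $j$, the numbers $\sigma(x_j,y_j)\ge|x_j-y_j|^{1/2}$ are then bounded away from $0$. By (10), we must have $L\sigma(x_j,y_j)>4$ for large $j$. Hence $Q_{L/2}(x_j,y_j)\ge Q_L(x_j,y_j)+1$, and (11) follows.

*Conclusion.* Let $k=\lfloor M\rfloor+1$. If $t(2^kL_0)>m$, then $k$ applications of (11) give $t(L_0)\ge k>M$, a contradiction. So $t(2^kL_0)\le m$. Since $\sigma(x,y)\le2|x-y|^{1/2}$ in $B_{1/2}$, the lemma follows. ∎

**Corollary 3.** *There are $\rho\in(0,\frac18]$, $\delta\in(0,\min\{\delta_2,\frac14\}]$ and $K_1$, depending only on $n,p,\lambda,\Lambda,\alpha$, with the following property. Let $w$ be a $\delta$-solution on $U$, and let $\pi$ $\delta$-fit $U$ in $B_1$. Suppose $|w|\le1$ in $U$ and $|w|\le\delta$ on $B_1\cap\partial U$. Then there is an affine $\ell$ with*
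$$
|D\ell|\le K_1,\qquad|w-\ell|\le\rho^{1+\alpha}\quad\text{in }U\cap B_\rho .
$$
*If $B_\rho\not\subset U$, then $\ell$ is a constant multiple of $\pi$.*

**Proof.** Let $A=8L_0$ and $K_1=2AK$. Since $\alpha<\bar\alpha$, we can choose $\rho\le\frac18$ with $AK(2\rho)^{1+\bar\alpha}\le\frac12\rho^{1+\alpha}$. Put
$$
\delta=\min\{\delta_2,\ \delta_1(2\rho)/(2A),\ \tfrac12\rho^{1+\alpha}\}.
$$
By Lemma 2 and (S), the function $w(\cdot/2)/A$ is $(1,\delta/A)$-Hölder in $B_1$ and is a $2A\delta$-solution. Apply Lemma 1 to it, with radius $2\rho$ and fitting function $2\pi(\cdot/2)$. Scaling back gives the required $\ell$, with $|w-\ell|\le\delta+AK(2\rho)^{1+\bar\alpha}\le\rho^{1+\alpha}$. ∎

## 5. Proof of the theorem

Take $\rho,\delta,K_1$ from Corollary 3. Put $\theta=\delta$ and $K_2=1+K_1/(1-\rho^\alpha)$.

We may assume $W>0$. Replace $u,G,g,\mu$ by $u/W$, $G(x,WX)/W$, $g/W$, $\mu W$. This preserves (2) and (4). We now have $\|u\|_\infty\le1$ and $\|g\|_p\le1$, and in case (ii) also $\|u\|_{C^{1,\alpha}(\partial\Omega)}\le1$. We must bound the $C^{1,\alpha}$ norm by $Ce^{C\mu}$. From here on, $C$ may depend on the data listed in the theorem, but not on $\mu$.

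In case (ii), let $\nu(z)$ be the inner unit normal at $z\in\partial\Omega$, and put $\pi_z(y)=\nu(z)\cdot(y-z)$. Let $\ell_z$ be the first-order Taylor polynomial at $z$ of a $C^{1,\alpha}$ extension of $u|_{\partial\Omega}$. For some $\kappa\ge1$ depending only on $\Omega$ and $\alpha$,
$$
\{y:\pi_z(y)>\kappa|y-z|^{1+\alpha}\}\subset\Omega\subset\{y:\pi_z(y)>-\kappa|y-z|^{1+\alpha}\}, \tag{12}
$$
$$
|D\ell_z|\le\kappa,\qquad \max\{|u(y)-\ell_z(y)|,\ |\pi_z(y)|\}\le\kappa|y-z|^{1+\alpha}\quad\text{for }y\in\partial\Omega. \tag{13}
$$
Fix $x\in\Omega$, and let $z$ be a nearest boundary point. Call an affine function $\ell$ *$r$-adapted* if either $B_r(x)\subset\Omega$ or $\ell-\ell_z$ is a constant multiple of $\pi_z$.

In case (i), fix $x\in\overline{\Omega'}$, put $\kappa=1$, and use only radii below $\frac12\operatorname{dist}(\Omega',\partial\Omega)$. Then every affine function is adapted, and the boundary alternatives below never occur.

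Put
$$
a=\frac{c_1}{1+\mu},\qquad R_1=c_2\,a,
$$
where $c_1\le1$ and $c_2\le\min\{r_0,1/(2\kappa)\}$ are small constants, independent of $x$ and $\mu$.

**Step 1: rescalings are $\delta$-solutions.** We choose $c_1,c_2$ so that the following holds.

*Let $0<r\le R\le R_1$ and $A=a(r/R)^{1+\alpha}$. Let $\ell$ be $r$-adapted, with $|D\ell|\le K_2a/R$. Then $w=(u-\ell)(x+r\,\cdot)/A$ is a $\delta$-solution on $U=\{y\in B_1:x+ry\in\Omega\}$, and $|w|\le\delta$ on $B_1\cap\partial U$.*

Since $R\le a\le1$, we have $r^{1+\alpha}/A=R^{1+\alpha}/a\le R^\alpha$ and $r^2/A\le R^2/a\le1$. By (5),
$$
\|\tilde g\|_p\le R^\alpha(1+K_2\|b\|_p)+CK_2^2\mu a,\qquad\|\tilde b\|_p\le R^\alpha\|b\|_p,\qquad\tilde\mu\le2\mu a .
$$
As $\mu a\le c_1$ and $R\le c_2$, all three are at most $\delta$ when $c_1,c_2$ are small.

Condition (a) follows from (2), by freezing $G$ at the centre of the ball. Condition (b) follows from (12) once $4\kappa c_2^\alpha\le\delta$. Indeed, if a ball of radius at most $c_2$ contains a point $z'\in\partial\Omega$, then $\pi_{z'}$ $\delta$-fits $\Omega$ in that ball.

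If $B_1\cap\partial U$ is nonempty, then $z\in B_r(x)$ and $\ell=\ell_z+\gamma\pi_z$, with $|\gamma|\le|D\ell|+\kappa\le2K_2a/R$. By (13), on $B_1\cap\partial U$,
$$
|w|\le\frac{\kappa(2r)^{1+\alpha}(1+|\gamma|)}A\le12\kappa K_2R^\alpha\le\delta,
$$
provided $c_2$ is small.

**Step 2: the starting scale.** Take $\ell=0$ if $B_{R_1}(x)\subset\Omega$, and $\ell=\ell_z$ otherwise. Then $|D\ell|\le a/R_1$, and $|u-\ell|\le3$ in $\Omega\cap B_{R_1}(x)$.

Apply Step 1 with $r=R=R_1$, and then Lemma 2 with $M=3/a$. The resulting $w$ is $(L,\delta)$-Hölder in $B_{1/2}$, where $L=2^{3/a+2}L_0$. Put $s=1/(8L^2)$, and from now on fix $R=sR_1$.

- If $B_s\subset U$, then $|w-w(0)|\le2\delta+\frac12\le1$ in $B_s$. Put $\ell_0=\ell+a\,w(0)$.
- Otherwise, comparing with a point of $B_s\setminus U$ gives $|w|\le\delta+\frac12\le1$ in $U\cap B_s$. Put $\ell_0=\ell$.

In both cases $\ell_0$ is $R$-adapted, and
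$$
|u-\ell_0|\le a\ \text{ in }\Omega\cap B_R(x),\qquad|D\ell_0|\le a/R,\qquad R^{-1}\le Ce^{C\mu}. \tag{14}
$$

**Step 3: the iteration.** Let $r_k=\rho^kR$ and $A_k=a\rho^{k(1+\alpha)}$. We construct $r_k$-adapted functions $\ell_k$ such that
$$
|u-\ell_k|\le A_k\ \text{ in }\Omega\cap B_{r_k}(x),\qquad|D\ell_{k+1}-D\ell_k|\le K_1\rho^{k\alpha}a/R . \tag{15}
$$
Suppose $\ell_0,\dots,\ell_k$ have been constructed. Summing the increments gives $|D\ell_k|\le K_2a/R$. By Step 1, Corollary 3 applies to $(u-\ell_k)(x+r_k\,\cdot)/A_k$. If $B_{r_k}(x)\not\subset\Omega$, we use the fitting function $\pi=\pi_z(x+r_k\,\cdot)/r_k$. Let $\ell$ be the resulting affine function, and put
$$
\ell_{k+1}(y)=\ell_k(y)+A_k\,\ell\big((y-x)/r_k\big).
$$
This has the bounds required in (15). It is $r_{k+1}$-adapted, because $\ell$ is a multiple of $\pi$ whenever $B_{r_{k+1}}(x)\not\subset\Omega$.

**Step 4: conclusion.** By (15), $D\ell_k$ converges to a vector $q(x)$, with
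$$
|q(x)|\le K_2/R,\qquad |D\ell_k-q(x)|\le K_2A_k/r_k.
$$
Let $T_x(y)=u(x)+q(x)\cdot(y-x)$. Then $|u-T_x|\le(2+K_2)A_k$ in $\Omega\cap B_{r_k}(x)$ for every $k$. Hence
$$
|u(y)-T_x(y)|\le CR^{-2}|y-x|^{1+\alpha}\qquad\text{for all }y\in\Omega. \tag{16}
$$
For $|y-x|\ge R$, this follows directly from the bounds on $u$ and $q(x)$. In particular $Du(x)=q(x)$.

Let $x'$ be another admissible centre, and put $r=|x-x'|$. The set $\Omega\cap B_r(x)$ contains a ball of radius $r/C$. In case (i) this holds because $x$ stays away from $\partial\Omega$, and in case (ii) it is the interior cone condition. On that ball, (16) gives $|T_x-T_{x'}|\le CR^{-2}r^{1+\alpha}$. Therefore
$$
|Du(x)-Du(x')|\le CR^{-2}|x-x'|^\alpha .
$$
Together with $|Du|\le K_2/R$ and the bound on $R^{-1}$ in (14), this proves (3) in both cases. ∎

## 6. Two remarks

**The exponential in (3) is necessary.** Let $\Omega$ be an annulus, and let $v$ be harmonic with values $0$ and $1$ on the two boundary spheres. Then
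$$
u=\mu^{-1}\log\big(1+(e^\mu-1)v\big)
$$
solves $\Delta u+\mu|Du|^2=0$ with the same boundary values, so $W$ does not depend on $\mu$. On the sphere where $v=0$, we have $|Du|=\mu^{-1}(e^\mu-1)|Dv|$.

**The variants in [12, Remarks 1.2 and 1.3] also follow.** The theorem already allows an arbitrary modulus $\omega$. Suppose further that $\beta_F$ is defined with $1+\|X\|$ in the denominator. Condition (a) was stated in this weaker form, and it is preserved when $u$ is divided by a number at least $1$. The same proof therefore gives (3) with $W+1$ in place of $W$, for all $b\in L^p$ and $\mu\ge0$.
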